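\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rz}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{{\boldsymbol\alpha}}

\title[Short proofs of two commutator theorems]
{Iterated commutators and little bmo without\\ dyadic representation or weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Duong, Li, Ou, Wick and Yang
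on commutators in the Bessel setting. The first is the product BMO bound for
$[[b,T_1],T_2]$, for arbitrary Calder\'on--Zygmund operators on spaces of
homogeneous type. We obtain it from a pointwise maximal estimate and a
telescoping sum, without Haar shifts or paraproducts. The second is the
characterization of little bmo by Bessel Riesz commutators. Its hard
implication follows from a single identity. We also show that one condition in
the second theorem must be stated with the transposed Riesz transform.
\end{abstract}

\maketitle

\section{Introduction}

We write $|E|$ for the measure of $E$ in the space at hand, $\av uE$ for the
average of $u$ over $E$, $\ip uv=\int uv$, and $T^t$ for the transpose of $T$.

Let $X_1,X_2$ be spaces of homogeneous type. For a dyadic rectangle
$R=I\times J$, let $\psi_R=\psi_I\otimes\psi_J$ be the product of the
Auscher--Hyt\"onen wavelets. Product BMO is defined in \cite{HLW,DLOWY} by
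\[
 \|b\|_{\BMO}^2=\sup_\Omega\frac1{|\Omega|}\sum_{R\subset\Omega}|\ip b{\psi_R}|^2,
\]
where $\Omega\subset X_1\times X_2$ runs over the open sets of finite measure.

The Bessel setting is $\RR_+=(0,\infty)$ with the measure $x^{2\lambda}dx$,
$\lambda>0$. Its Riesz transform $\Rz$ is a Calder\'on--Zygmund operator
\cite{BDT,DLWY} with kernel
\begin{equation}\label{eq:kernel}
 K_\lambda(x,y)=-\frac{2\lambda}{\pi}\int_0^\pi
 \frac{(x-y\cos\theta)(\sin\theta)^{2\lambda-1}}
 {(x^2+y^2-2xy\cos\theta)^{\lambda+1}}\,d\theta .
\end{equation}
On $\RR_+^2$, let $\Rz_i$ be $\Rz$ acting in the $i$th variable. Put
$\|b\|_{\bmo}=\sup_S\av{|b-\av bS|}S$, where $S$ runs over all rectangles.

The two main results of Duong, Li, Ou, Wick and Yang are as follows.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{DLOWY}}]\label{thm:A}
If $T_i$ is a Calder\'on--Zygmund operator on $X_i$ for $i=1,2$, then
\[
 \|[[b,T_1],T_2]\|_{L^2(X_1\times X_2)\to L^2(X_1\times X_2)}\lesssim\|b\|_{\BMO}.
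\]
In particular, this holds for $[[b,\Rz_1],\Rz_2]$ in the Bessel setting.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{DLOWY}}]\label{thm:B}
In the Bessel setting, the following are equivalent for a complex-valued
$b\in L^2_{\rm loc}(\RR_+^2)$, and the associated norms are comparable.
\begin{enumerate}
\item[(i)] $b\in\bmo$.
\item[(ii)] $[b,\Rz_1]$ and $[b,\Rz_2]$ are bounded on $L^2$.
\item[(iii)] $b=f_1+\Rz_1^tg_1=f_2+\Rz_2^tg_2$ for some $f_i,g_i\in L^\infty$.
\item[(iv)] $[b,\Rz_1\Rz_2]$ is bounded on $L^2$.
\end{enumerate}
\end{theorem}

In \cite{DLOWY}, condition (iii) is printed with $\Rz_i$ instead of $\Rz_i^t$.
The duality argument indicated there gives the transpose. Without the
transpose the equivalence is false; see Remark~\ref{rem:transpose}.

\subsection*{Previous proofs}
Theorem~\ref{thm:A} is a two-parameter form of the Coifman--Rochberg--Weiss
theorem \cite{CRW}. In Euclidean spaces it is due to Ferguson and Sadosky
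\cite{FS} for Hilbert transforms, to Lacey, Petermichl, Pipher and Wick
\cite{LPPW,LPPW2} for Riesz transforms, and to Dalenc and Ou \cite{DO} for
general operators. Li, Martikainen and Vuorinen \cite{LMV} give a streamlined
and weighted treatment.

The proofs for general operators that we know, including the one outlined in
\cite{DLOWY}, share one scheme. They represent each $T_i$ as an average of Haar
shifts and paraproducts by Hyt\"onen's theorem, expand the commutators of these
model operators, and estimate a list of bi-parameter paraproducts.

The hard part of Theorem~\ref{thm:B} is (iv)$\Rightarrow$(i). In \cite{DLOWY}
it rests on an atomic theory and a weak factorization of the predual of $\bmo$.
Shorter routes to such lower bounds are now available. These are the median
method for real symbols \cite{LOR}, approximate weak factorization \cite{Hy},
and the complex median methods \cite{WZ,LL}.

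\subsection*{What is new}
Apart from the correction of (iii), the novelty is in the proofs.

For Theorem~\ref{thm:A}, we write
$\ip{[[b,T_1],T_2]f}g=\ip b{\Pi(f,g)}$ and bound the grand maximal function of
$\Pi(f,g)$ pointwise (Proposition~\ref{prop:pointwise}). This is the strategy
of Coifman, Lions, Meyer and Semmes \cite{CLMS} in one parameter. It suits two
parameters because the maximal function involves only symbols
$\varphi_1\otimes\varphi_2$, for which the commutator is a tensor product.

We then prove directly that the maximal function controls the pairing with
BMO (Proposition~\ref{prop:pairing}). Results of this kind are known for
Euclidean spaces \cite{GS,Me}, regular martingales \cite{Br} and stratified
groups \cite{CFLY}. We have not found one for general spaces of homogeneous
type. Our level-set argument is of the kind used by Brossard \cite{Br} and
Merryfield \cite{Me}. It applies here because averages against the
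Auscher--Hyt\"onen splines satisfy exact martingale identities.

The proof consists of three one-parameter lemmas, each applied once in each
variable. It uses no representation theorem, $T(1)$ theorem, paraproduct or
product John--Nirenberg inequality. Its inputs are the wavelet construction
that defines BMO, the maximal and differentiation theorems, Riesz--Thorin
interpolation, and the $L^p$ boundedness of Calder\'on--Zygmund operators.

For (iv)$\Rightarrow$(i) in Theorem~\ref{thm:B} we test the commutator on two
separated rectangles, as the earlier methods do. We test it on $\bar b$ itself,
which turns the integrand into a square; see \eqref{eq:energy}. There are no
medians, error terms or cases. For the other implications we use the same
published one-parameter theorems as \cite{DLOWY}, and claim no simplification.

\section{Background and plan}\label{sec:background}

Let $(X,d,\mu)$ be either factor. As usual $\mu$ is Borel regular, so that the
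Lebesgue differentiation theorem holds. Some power of $d$ is comparable to a
metric \cite{MS}. Passing to this metric changes only the constants and
exponents in the properties listed below, so we assume that $d$ is a metric.

Put $V(x,r)=|B(x,r)|$ and $V(x,y)=V(x,d(x,y))$. Fix $n\ge1$ such that
$V(x,tr)\lesssim t^nV(x,r)$ for $t\ge1$ on both factors. Fix $\eta\in(0,1]$
small enough to serve as every H\"older exponent below, and set
\[
 \gamma=1+\frac{\eta}{2n},\qquad q=\frac2\gamma\in(1,2).
\]
Let $L^\infty_c$ denote the bounded functions with bounded support.

A \emph{Calder\'on--Zygmund operator} $T$ is bounded on $L^2(X)$, and
$\ip{Tf}g=\iint K(x,y)f(y)g(x)$ whenever $f,g\in L_c^\infty$ have supports at
positive distance. The kernel satisfies
\[
 |K(x,y)|\lesssim\frac1{V(x,y)},\qquad
 |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
 \lesssim\frac{d(x,x')^\eta}{d(x,y)^\eta\,V(x,y)},
\]
the latter for $d(x,x')\le c\,d(x,y)$. Such an operator is bounded on $L^p$
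for $1<p<\infty$.

\subsection*{Splines and wavelets}
We recall what we need from \cite[Theorems 3.1 and 7.1]{AH}. There are
$\delta\in(0,1)$ and, for each level $k\in\mathbb Z$, splines $s_\alpha$ with
balls $B_\alpha=B(x_\alpha,C\delta^k)$, indexed by $\alpha\in A_k$, with the
following properties.
\begin{enumerate}
\item[(S1)] $s_\alpha\ge0$, $s_\alpha=0$ off $B_\alpha$, and
$\sum_{\alpha\in A_k}s_\alpha=1$. Also
$m_\alpha:=\int s_\alpha\approx|B_\alpha|$ and
$|s_\alpha(x)-s_\alpha(y)|\lesssim(d(x,y)/\delta^k)^\eta$.
\item[(S2)] $s_\alpha=\sum_{\beta\in A_{k+1}}p_{\alpha\beta}s_\beta$ is a
finite sum, with $p_{\alpha\beta}=s_\alpha(x_\beta)$. In particular
$p_{\alpha\beta}\ge0$ and $\sum_{\alpha\in A_k}p_{\alpha\beta}=1$.
\end{enumerate}
The wavelets $\psi_I$ are real and orthonormal. Those of level $k$ are indexed
by dyadic cubes $I\subset B_I=B(x_I,C\delta^k)$, with $|I|\approx|B_I|$ and
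with $c\delta^k$-separated centres $x_I$.
\begin{enumerate}
\item[(W1)] By construction, a wavelet of level $k$ is orthogonal to all
splines of level at most $k$.
\item[(W2)] If $I$ has level $k$ and $d(x,y)\le2C\delta^k$, then
\[
 |\psi_I(x)-\psi_I(y)|\lesssim|I|^{-1/2}
 \big(d(x,y)/\delta^k\big)^\eta\big(1+d(x,x_I)/\delta^k\big)^{-n-2}.
\]
\end{enumerate}

\subsection*{Maximal functions}
A \emph{bump} for a ball $B$ of radius $r$ is a real function $\varphi$ that
vanishes off $B$ and satisfies
\[
 |\varphi|\le|B|^{-1},\qquad
 |\varphi(x)-\varphi(y)|\le|B|^{-1}(d(x,y)/r)^\eta\quad(x,y\in X).
\]
For $F$ on $X_1\times X_2$, define
\[
 F^*(z)=\sup\big\{|\ip F{\varphi_1\otimes\varphi_2}|:
 \varphi_i\text{ is a bump for a ball }B_i\ni z_i\big\}.
\]
Let $M$ be the uncentred maximal operator over products of open balls. It is
dominated by the composition of the two Hardy--Littlewood operators, so it is
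bounded on $L^\gamma$. Equivalently, $M_qu=(M|u|^q)^{1/q}$ is bounded on $L^2$.

For a ball $B$, put
\[
 \omega_B=\sum_{i\ge0}2^{-i\eta}\,\frac{1_{2^iB}}{|2^iB|}.
\]
This is a bounded function with integral $\approx1$. For $h\ge0$,
\begin{equation}\label{eq:omega}
 \ip h{\omega_{B_1}\otimes\omega_{B_2}}\lesssim\inf_{B_1\times B_2}Mh .
\end{equation}

\subsection*{Reduction of Theorem~\ref{thm:A}}
For $f,g\in L_c^\infty(X_1\times X_2)$, expanding the commutator gives
\begin{equation}\label{eq:Pi}
\begin{gathered}
 \ip{[[b,T_1],T_2]f}g=\ip b{\Pi(f,g)},\\
 \Pi(f,g)=g\,T_1T_2f-T_1^tg\,T_2f-T_2^tg\,T_1f+f\,T_1^tT_2^tg .
\end{gathered}
\end{equation}
The function $\Pi(f,g)$ lies in $L^2$, has bounded support, and has integral
zero in each variable. A general $b\in\BMO$ is a distribution, and
\eqref{eq:Pi} defines its commutator through the usual $H^1$--BMO pairing
$\ip bF=\sum_R\ip b{\psi_R}\ip F{\psi_R}$ of \cite{HLW}.%
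\footnote{If $b$ is given by an $L^2_{\rm loc}$ function, this pairing equals
$\int b\,\Pi(f,g)$. Indeed, consider the $L^2$ functions on a fixed product of
balls with integral zero in each variable. They are multiples of $H^1$ atoms
\cite{HLPW}, so both pairings are $L^2$-continuous on them. The two pairings
agree on the dense subspace spanned by H\"older tensor products.}

\begin{proposition}\label{prop:pointwise}
With $U$ running over $\{\mathrm{Id},T_1,T_2,T_1T_2\}$, we have
\[
 \Pi(f,g)^*\lesssim\Big(\sum_UM_q(Uf)\Big)\Big(\sum_UM_q(U^tg)\Big).
\]
\end{proposition}

\begin{proposition}\label{prop:pairing}
For $b\in\BMO$ and $F\in L^2(X_1\times X_2)$,
\[
 \sum_R|\ip b{\psi_R}\ip F{\psi_R}|\lesssim\|b\|_{\BMO}\|F^*\|_1 .
\]
\end{proposition}

By Proposition~\ref{prop:pointwise} and Cauchy--Schwarz,
$\|\Pi(f,g)^*\|_1\lesssim\|f\|_2\|g\|_2$. Proposition~\ref{prop:pairing} then
shows that the pairing in \eqref{eq:Pi} converges absolutely and is
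$O(\|b\|_{\BMO}\|f\|_2\|g\|_2)$. This is Theorem~\ref{thm:A}. It remains to
prove the two propositions.

\section{Proof of Proposition~\ref{prop:pointwise}}

\begin{lemma}\label{lem:bump}
Let $T$ be a Calder\'on--Zygmund operator on $X$ and let $\varphi$ be a bump
for $B$. For $f,g\in L^2(X)$,
\begin{equation}\label{eq:three}
 \ip{[\varphi,T]f}g=\Lambda(f,g)+\av{Tf}B\ip\varphi g-\ip\varphi f\av{T^tg}B,
\end{equation}
where $\Lambda$ is bilinear and
$|\Lambda(f,g)|\lesssim\|f\|_{L^q(\omega_B)}\|g\|_{L^q(\omega_B)}$, uniformly
in $\varphi$ and $B$.
\end{lemma}

\begin{proof}
By density, let $f,g\in L_c^\infty$. Let $r$ be the radius of $B$ and let $A$
be a large constant. Write $f=f_0+f_1$ with $f_0=f1_{AB}$, and split $g$ in the
same way. Since $\varphi f_1=\varphi g_1=0$,
\[
 \ip{[\varphi,T]f}g=\ip{[\varphi,T]f_0}{g_0}+\ip{Tf_1}{\varphi g}-\ip{\varphi f}{T^tg_1}.
\]

\emph{The far terms.} By kernel regularity, the oscillation of $Tf_1$ on $B$ is
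$O(\|f\|_{L^1(\omega_B)})$. By $L^q$ boundedness,
$|\av{Tf_0}B|\lesssim|B|^{-1/q}\|f_0\|_q$. Hence
\[
 |Tf_1-\av{Tf}B|\lesssim\|f\|_{L^q(\omega_B)}\quad\text{on }B.
\]
Also $\|\varphi g\|_1\lesssim\|g\|_{L^q(\omega_B)}$. So $\ip{Tf_1}{\varphi g}$
equals $\av{Tf}B\ip\varphi g$ up to an admissible error. The term
$\ip{\varphi f}{T^tg_1}$ is symmetric.

\emph{The local term.} On $AB\times AB$ put
$L(x,y)=(\varphi(x)-\varphi(y))K(x,y)$, with $L(x,x)=0$. For $j\ge0$, let $L_j$
be the part of $|L|$ where $2^{-j}Ar\le d(x,y)<2^{1-j}Ar$. Both marginal
integrals of $L_j$ are $O(2^{-j\eta}|B|^{-1})$, and
$L_j\lesssim2^{j(n-\eta)}|B|^{-2}$. These bound the $L^2\to L^2$ and
$L^1\to L^\infty$ norms of the operator with kernel $L_j$. Interpolation with
parameter $\gamma-1=\eta/(2n)$ bounds its $L^q\to L^{q'}$ norm by
$C2^{-j\eta/2}|B|^{-2/q}$. Summing over $j$,
\[
 \iint|L(x,y)f_0(y)g_0(x)|\lesssim|B|^{-2/q}\|f_0\|_q\|g_0\|_q
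 \lesssim\|f\|_{L^q(\omega_B)}\|g\|_{L^q(\omega_B)}.
\]

It remains to check that $\ip{[\varphi,T]f_0}{g_0}=\iint L(x,y)f_0(y)g_0(x)$.
Write the left side as $\sum_{Q,Q'}\ip{[\varphi,T](f_01_Q)}{g_01_{Q'}}$, over
dyadic cubes of size $\delta^k$. Each $Q$ has boundedly many $Q'$ within
distance $\delta^k$. In such a term we may subtract from $\varphi$ its value at
a point of $Q$. So these terms total
$O_\varphi(\delta^{k\eta}\|f_0\|_2\|g_0\|_2)$. All other terms are given by the
kernel $L$. Let $k\to\infty$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
If $H_i:L^q(\omega_{B_i})\to L^{q'}(\omega_{B_i})$ have norm at most $1$, then
so does $H_1\otimes H_2$. Indeed, since $q\le q'$, Minkowski's inequality gives
\[
 \|H_1H_2u\|_{q'}\le\|H_2u\|_{L^{q'}_{x_2}(L^q_{x_1})}
 \le\|H_2u\|_{L^q_{x_1}(L^{q'}_{x_2})}\le\|u\|_q .
\]
In other words, a tensor product of bounded bilinear forms on
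$L^q(\omega_{B_1})$ and on $L^q(\omega_{B_2})$ is bounded on $L^q(\omega)$,
where $\omega=\omega_{B_1}\otimes\omega_{B_2}$.

Let $\varphi_i$ be a bump for $B_i\ni z_i$. By \eqref{eq:Pi},
\[
 \ip{\Pi(f,g)}{\varphi_1\otimes\varphi_2}
 =\ip{([\varphi_1,T_1]\otimes[\varphi_2,T_2])f}g .
\]
The three terms in \eqref{eq:three} are uniformly bounded bilinear forms on
$L^q(\omega_B)$, evaluated at $(f,g)$, $(Tf,g)$ and $(f,T^tg)$. Using
\eqref{eq:three} in both variables therefore writes the last expression as a
sum of nine terms, each of size
\[
 O\big(\|Uf\|_{L^q(\omega)}\|\widetilde U^tg\|_{L^q(\omega)}\big),\qquad
 U,\widetilde U\in\{\mathrm{Id},T_1,T_2,T_1T_2\}.
\]
This expansion is clear for tensor products $f$ and $g$. It extends by
linearity and continuity, since $L^2$ embeds in $L^q(\omega)$. Finally,
$\|u\|_{L^q(\omega)}\lesssim M_qu(z)$ by \eqref{eq:omega}.
\end{proof}

\section{Proof of Proposition~\ref{prop:pairing}}

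All functions in this section are real. We first work on one factor $X$.

An \emph{edge} of level $k$ is a pair $e=(\alpha,\beta)\in A_k\times A_{k+1}$
with $p_{\alpha\beta}>0$. Put
\[
 u_\alpha=\frac1{m_\alpha}\int us_\alpha,\qquad
 D_eu=u_\beta-u_\alpha,\qquad m_e=p_{\alpha\beta}m_\beta .
\]
Property (S2) gives the martingale identities
\begin{equation}\label{eq:mart}
 \sum_\beta m_e=m_\alpha,\qquad\sum_\alpha m_e=m_\beta,\qquad
 \sum_\beta m_eD_eu=0 .
\end{equation}
Since $p_{\alpha\beta}s_\beta\le s_\alpha$, the spline $s_\beta$ vanishes off
$B_\alpha$. By (S1) and doubling, both $s_\alpha/m_\alpha$ and
$s_\beta/m_\beta$ are bounded multiples of bumps for $B_\alpha$.

Let $Y$ be the disjoint union of $X$ and the set of all edges. Give $Y$ the
measure that equals $\mu$ on $X$ and has mass $m_e$ at $e$. We extend a
function $u$ from $X$ to $Y$ in two ways:
\[
 \sigma u=\tau u=u\ \text{ on }X,\qquad
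 \sigma u(e)=u_\beta+u_\alpha,\qquad\tau u(e)=u_\beta-u_\alpha .
\]

\begin{lemma}\label{lem:telescope}
Let $u\in L^2(X)$.
\begin{enumerate}
\item[(a)] $\sum_em_e(D_eu)^2\le\|u\|_2^2$, and
$\ip u{\psi_I}=\sum_em_e\,D_eu\,D_e\psi_I$ for every $I$.
\item[(b)] If $v\in L^\infty(X)$, then
$\displaystyle\sum_em_e(D_eu)^2v_\alpha^2\le4\int_Y(\sigma u)^2(\tau v)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\sum_{\alpha\in A_k}m_\alpha u_\alpha^2\le\|u\|_2^2$.
So the sums over a single level below converge absolutely. By \eqref{eq:mart},
terms of the form $c_\alpha D_eu$ or $c_\alpha D_ev$ disappear when summed
against $m_e$.

(a) For $v\in L^2$ we have
$u_\beta v_\beta-u_\alpha v_\alpha=D_eu\,D_ev+u_\alpha D_ev+v_\alpha D_eu$.
Hence $G_k=\sum_{\alpha\in A_k}m_\alpha u_\alpha v_\alpha$ satisfies
\[
 G_{k+1}-G_k=\sum_{e\text{ of level }k}m_e\,D_eu\,D_ev .
\]
As $k\to\infty$, we have
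$G_k=\int\sum_{\alpha\in A_k}s_\alpha u_\alpha v_\alpha\to\int uv$. This
follows from Lebesgue differentiation, with the maximal functions of $u$ and
$v$ providing domination. If $v=u$, then $G_k\ge0$. If $v=\psi_I$, then
$G_k=0$ for all sufficiently negative $k$, by (W1). Summing over $k$ proves
both claims.

(b) On an edge $e$, write $P=v_\alpha D_eu$ and $Q=(u_\alpha+u_\beta)D_ev$. Then
\[
 u_\beta^2v_\beta^2-u_\alpha^2v_\alpha^2
 =P^2+2PQ+u_\beta^2(D_ev)^2
 +2u_\alpha v_\alpha^2D_eu+2u_\alpha^2v_\alpha D_ev .
\]
The last two terms disappear on summation, and $P^2+2PQ\ge\frac12P^2-2Q^2$. So
the nonnegative numbers $G_k=\sum_{\alpha\in A_k}m_\alpha u_\alpha^2v_\alpha^2$
satisfy
\[
 \sum_{e\text{ of level }k}m_eP^2\le2(G_{k+1}-G_k)+4\sum_{e\text{ of level }k}m_eQ^2 .
\]
As before, $G_k\to\int u^2v^2$ as $k\to\infty$. Sum over $k$.
\end{proof}

\begin{lemma}\label{lem:wavelet}
If $u=\sum_Ic_I\psi_I$ is a finite sum and $h\ge0$, then
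\[
 \sum_em_e(D_eu)^2h_\alpha^\gamma\lesssim\sum_Ic_I^2\,\ip h{\omega_{B_I}}^\gamma .
\]
\end{lemma}

\begin{proof}
For $I$ of level $k$ and $\alpha\in A_j$, put $\rho=1+d(x_\alpha,x_I)/\delta^k$
and
\[
 \kappa_{I\alpha}=\delta^{(j-k)\eta}\rho^{-n-2}\ \text{ if }j\ge k,\qquad
 \kappa_{I\alpha}=0\ \text{ if }j<k .
\]
Then $|D_e\psi_I|\lesssim|I|^{-1/2}\kappa_{I\alpha}$. For $j<k$ this is (W1).
For $j\ge k$ it follows from (W2), because $D_e\psi_I$ is a difference of two
weighted averages over $B_\alpha$.

A ball of radius $t\delta^k$, $t\ge1$, contains $O(t^n)$ centres $x_I$ of level
$k$. Hence $\sum_I\kappa_{I\alpha}\lesssim1$, and Cauchy--Schwarz gives
$(D_eu)^2\lesssim\sum_Ic_I^2|I|^{-1}\kappa_{I\alpha}$. Since
$\sum_\beta m_e=m_\alpha$, it suffices to show for each $I$ that
\begin{equation}\label{eq:schur}
 \sum_{j\ge k}\sum_{\alpha\in A_j}m_\alpha\kappa_{I\alpha}h_\alpha^\gamma
 \lesssim|I|\,H^\gamma,\qquad H=\ip h{\omega_{B_I}} .
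\end{equation}

Fix $j\ge k$. We have $B_\alpha\subset2^iB_I$ for some $i$ with
$2^i\approx\rho$. By doubling, $h_\alpha\lesssim\rho^{n+1}\delta^{(k-j)n}H$.
The choice of $\gamma$ then gives
\[
 \kappa_{I\alpha}h_\alpha^{\gamma-1}\lesssim\delta^{(j-k)\eta/2}\rho^{-n-1}H^{\gamma-1}.
\]
By (S1) and doubling,
\[
 \sum_{\alpha\in A_j}m_\alpha h_\alpha\rho^{-n-1}
 \lesssim\int h(x)\big(1+d(x,x_I)/\delta^k\big)^{-n-1}d\mu(x)\lesssim|I|\,H .
\]
So level $j$ contributes $O(\delta^{(j-k)\eta/2}|I|H^\gamma)$ to
\eqref{eq:schur}. Sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairing}]
We may assume that $F$ is real and $F^*\in L^1$. The BMO norm depends only on
the moduli of the coefficients, and it does not increase when some are
discarded. So it suffices to prove
$|\ip bF|\lesssim\|b\|_{\BMO}\|F^*\|_1$ for finite real sums
$b=\sum_Rb_R\psi_R$.

Let $\be=(e_1,e_2)$ run over pairs of edges $e_i=(\alpha_i,\beta_i)$, one from
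each factor. Put $m_\be=m_{e_1}m_{e_2}$ and $D_\be=D_{e_1}\otimes D_{e_2}$.
Write $u_\ba$ for the average of $u$ with weight
$s_{\alpha_1}\otimes s_{\alpha_2}$. Set
\[
 h=(F^*)^{1/\gamma},\qquad w_\be=(h_\ba)^\gamma .
\]
Lemma~\ref{lem:telescope}(a), applied in each variable, gives
$\ip bF=\sum_\be m_\be\,D_\be b\,D_\be F$. By Cauchy--Schwarz, it suffices to
prove
\begin{equation}\label{eq:two}
 \sum_\be m_\be(D_\be b)^2w_\be\lesssim\|b\|_{\BMO}^2\|F^*\|_1,\qquad
 \sum_\be m_\be\frac{(D_\be F)^2}{w_\be}\lesssim\|F^*\|_1 .
\end{equation}
Here $0/0=0$, and $a/0=\infty$ for $a>0$.

\smallskip
\emph{The first estimate.} Let $W=(Mh)^\gamma$. The sets $\{W>t\}$ are open,
and $\|W\|_1\lesssim\|h\|_\gamma^\gamma=\|F^*\|_1$. Apply
Lemma~\ref{lem:wavelet} in each variable, and then \eqref{eq:omega}:
\begin{align*}
 \sum_\be m_\be(D_\be b)^2w_\be
 &\lesssim\sum_{R=I\times J}b_R^2\,\ip h{\omega_{B_I}\otimes\omega_{B_J}}^\gamma
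 \lesssim\sum_Rb_R^2\inf_RW\\
 &\le\int_0^\infty\sum_{R\subset\{W>t\}}b_R^2\,dt\le\|b\|_{\BMO}^2\|W\|_1 .
\end{align*}

\emph{The second estimate.} Fix $t>0$. Let $\Omega=\{F^*>t\}$ and
$v=1-1_\Omega$. Apply Lemma~\ref{lem:telescope}(b) in the first variable with
$e_2$ fixed, and then in the second variable with $y_1\in Y_1$ fixed. This
gives
\begin{equation}\label{eq:YY}
 \sum_\be m_\be(D_\be F)^2v_\ba^2
 \le16\int_{Y_1\times Y_2}(\sigma_1\sigma_2F)^2(\tau_1\tau_2v)^2 .
\end{equation}
For $y\in Y_i$, let $N(y)=\{y\}$ if $y\in X_i$, and let $N(y)=B_\alpha$ if $y$
is the edge $(\alpha,\beta)$. Then
\begin{equation}\label{eq:N}
 |\sigma_1\sigma_2F(y_1,y_2)|\lesssim\inf_{N(y_1)\times N(y_2)}F^*
 \qquad\text{for a.e. }(y_1,y_2).
\end{equation}
For two edges this follows from the definition of $F^*$. The other cases follow
from that one by Lebesgue differentiation in each variable with $y_i\in X_i$.

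By \eqref{eq:N}, the part $X_1\times X_2$ contributes
$O(\int_{\Omega^c}(F^*)^2)$ to \eqref{eq:YY}. On the other three parts of
$Y_1\times Y_2$, at least one variable is an edge, and we use two facts.
\begin{itemize}
\item If $\tau_1\tau_2v(y_1,y_2)\ne0$, then $N(y_1)\times N(y_2)$ meets
$\Omega^c$. So $|\sigma_1\sigma_2F|\lesssim t$ there, by \eqref{eq:N}.
\item Since $D_e1=0$, we have $\tau_1\tau_2v=-\tau_1\tau_21_\Omega$. By
Lemma~\ref{lem:telescope}(a), its square has integral at most $|\Omega|$ on
each part.
\end{itemize}
Therefore
\begin{equation}\label{eq:level}
 \sum_\be m_\be(D_\be F)^2v_\ba^2
 \lesssim\int_{\Omega^c}(F^*)^2+t^2|\Omega|=\int\min(F^*,t)^2 .
\end{equation}

Integrate \eqref{eq:level} against $dt/t^2$ over $(0,\infty)$. The right side
gives $2\|F^*\|_1$. On the left, Chebyshev's inequality gives
$1-v_\ba\le t^{-1/\gamma}h_\ba$. So $v_\ba\ge\frac12$ for
$t>2^\gamma w_\be$, and hence
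$\int_0^\infty v_\ba^2\,dt/t^2\gtrsim1/w_\be$. This proves the second estimate
in \eqref{eq:two}.
\end{proof}

The proof of Theorem~\ref{thm:A} is complete.

\section{Proof of Theorem~\ref{thm:B}}

All integrals in the space variables now use the Bessel measure. Test functions
in $L_c^\infty$ have compact support in $\RR_+$ or $\RR_+^2$. To prove (i), it
suffices to treat rectangles $S$ with compact closure in $\RR_+^2$. The other
rectangles follow by monotone convergence in $\iint_{S\times S}|b(x)-b(y)|$.

\subsection*{(iv)$\Rightarrow$(i)}
Let $0<y<x$. The integrand in \eqref{eq:kernel} is positive, because
$x-y\cos\theta\ge x-y$. For $\theta<(x-y)/x$ we also have
$x^2+y^2-2xy\cos\theta\le2(x-y)^2$. Keeping only these $\theta$ gives
\begin{equation}\label{eq:lower}
 -K_\lambda(x,y)\gtrsim\frac1{(x-y)^{2\lambda+1}}\int_0^{(x-y)/x}\theta^{2\lambda-1}d\theta
 \approx\frac1{x^{2\lambda}(x-y)} .
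\end{equation}

Let $S=\prod_{i=1}^2(a_i,a_i+r_i)$ and $S'=S+(2r_1,2r_2)$. Then
$|S|\approx|S'|\approx\prod_ir_i(a_i+r_i)^{2\lambda}$. By \eqref{eq:lower},
\[
 \mathbf K(x,y):=K_\lambda(x_1,y_1)K_\lambda(x_2,y_2)\gtrsim|S|^{-1}
 \qquad(x\in S',\ y\in S).
\]
Put $\mathcal C=[b,\Rz_1\Rz_2]$. For $f\in L^2(S)$ and $g\in L^2(S')$,
\[
 \ip{\mathcal Cf}g=\iint_{S'\times S}(b(x)-b(y))\,\mathbf K(x,y)f(y)g(x).
\]
This holds for bounded $f,g$, and it extends by continuity because the kernel
lies in $L^2(S'\times S)$. Subtract a constant from $b$ so that $\int_Sb=0$.
The last formula gives
\begin{equation}\label{eq:energy}
 \iint_{S'\times S}|b(x)-b(y)|^2\,\mathbf K(x,y)
 =\ip{\mathcal C1_S}{\bar b1_{S'}}-\ip{\mathcal C(\bar b1_S)}{1_{S'}} .
\end{equation}

Let $E=\|b\|_{L^2(S\cup S')}$, which is finite. Since $\int_Sb=0$,
\[
 \iint_{S'\times S}|b(x)-b(y)|^2=|S|\int_{S'}|b|^2+|S'|\int_S|b|^2\approx|S|E^2 .
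\]
So the left side of \eqref{eq:energy} is $\gtrsim E^2$. The right side is
$\lesssim\|\mathcal C\|\,|S|^{1/2}E$. Hence
$E\lesssim\|\mathcal C\|\,|S|^{1/2}$, and therefore
$\|b\|_{\bmo}\lesssim\|\mathcal C\|$.

\subsection*{The remaining implications}
We use two published one-parameter results. The first is the
Coifman--Rochberg--Weiss upper bound on spaces of homogeneous type \cite{BC}:
\begin{equation}\label{eq:crw}
 \|[u,\Rz]\|_{L^2\to L^2}\lesssim\|u\|_{\BMO(\RR_+)} .
\end{equation}
The second is the Riesz transform characterization of the Coifman--Weiss space
$H^1(\RR_+)$ \cite{BDT}, combined with $H^1$--BMO duality \cite{CW}. For
$a\in L_c^\infty(\RR_+)$ with $\int a=0$,
\begin{equation}\label{eq:bdt}
 \|a\|_{H^1}\approx\|a\|_1+\|\Rz a\|_1,\qquad
 |\ip ua|\lesssim\|u\|_{\BMO(\RR_+)}\|a\|_{H^1}.
\end{equation}

If $b\in\bmo$, then almost every slice $b(\cdot,x_2)$ and $b(x_1,\cdot)$ has
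BMO norm $O(\|b\|_{\bmo})$. To see this, fix one side of the rectangle, with
rational endpoints, and shrink the other side to a Lebesgue point.

\smallskip
(i)$\Rightarrow$(ii). Apply \eqref{eq:crw} on each slice.

\smallskip
(ii)$\Rightarrow$(iv). Use $[b,\Rz_1\Rz_2]=[b,\Rz_1]\Rz_2+\Rz_1[b,\Rz_2]$.

\smallskip
(i)$\Rightarrow$(iii). As usual, $\Rz_i^t$ is defined on $L^\infty$ by duality,
modulo functions independent of $x_i$. Let $\mathcal A_i$ be the space of
$a\in L_c^\infty(\RR_+^2)$ with integral zero in $x_i$. Then (iii) means
\begin{equation}\label{eq:iii}
 \ip ba=\ip{f_i}a+\ip{g_i}{\Rz_ia}\qquad(a\in\mathcal A_i,\ i=1,2).
\end{equation}
Integrating \eqref{eq:bdt} over the slices gives
$|\ip ba|\lesssim\|b\|_{\bmo}(\|a\|_1+\|\Rz_ia\|_1)$. By Hahn--Banach, the
functional $(a,\Rz_ia)\mapsto\ip ba$ extends to $L^1\oplus L^1$. This gives
\eqref{eq:iii} with $\|f_i\|_\infty+\|g_i\|_\infty\lesssim\|b\|_{\bmo}$.

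\smallskip
(iii)$\Rightarrow$(i). Normalize so that $|f_i|,|g_i|\le1$. On a rectangle $S$,
let $E_i$ denote averaging in the $i$th variable. For $|u|\le1$, put
$a=(u-E_iu)1_S\in\mathcal A_i$. Its slices are multiples of $H^1$ atoms, so
\eqref{eq:bdt} gives $\|a\|_1+\|\Rz_ia\|_1\lesssim|S|$. Taking the supremum
over $u$ in \eqref{eq:iii} gives $\int_S|b-E_ib|\lesssim|S|$. Since
$b-\av bS=(b-E_1b)+E_1(b-E_2b)$, we obtain $\|b\|_{\bmo}\lesssim1$. This
completes the proof of Theorem~\ref{thm:B}.\qed

\begin{remark}\label{rem:transpose}
The transposes in (iii) cannot be dropped. Formula \eqref{eq:kernel} gives
$K_\lambda(0,y)=0$, and $|\partial_xK_\lambda(x,y)|\lesssim y^{-2\lambda-2}$
for $y>2x$. Hence $|K_\lambda(x,y)|\lesssim xy^{-2\lambda-2}$ for $y>2x$.

Let $g\in L^\infty(\RR_+)$ and $r>0$. Use this kernel bound for
$g1_{(2r,\infty)}$, and $L^2$ boundedness for $g1_{(0,2r)}$. We get
$\av{|\Rz g|}{(0,r)}\lesssim\|g\|_\infty$ uniformly in $r$. Thus, if $f_1$ and
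$g_1$ are bounded, almost every slice $(f_1+\Rz_1g_1)(\cdot,x_2)$ has bounded
averages over the intervals $(0,r)$. Adding a function of $x_2$ does not change
this.

Now take $b(x_1,x_2)=\log x_1$. It lies in $\bmo$, because the average of
$\log(c/x)$ over any interval $(a,c)\subset\RR_+$ is at most $1$. But its
averages over $(0,r)$ equal $\log r-1/(2\lambda+1)$, and these are unbounded.
\end{remark}

\end{document}
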